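\documentclass{amsart}
\usepackage{amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\ula}{{\underline a}}
\newcommand{\ulc}{{\underline c}}
\newcommand{\uli}{{\underline i}}
\newcommand{\uln}{{\underline n}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}

\title{Littelmann's conjecture on the path basis and the canonical basis}
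\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Littelmann conjectured in 1998 that his path vectors are related to the dual canonical basis by a triangular matrix.
R\"ohrich recently established the corresponding statement for standard Young tableaux in the classical types and in type $G_2$.
We prove the conjecture for every symmetrizable Kac-Moody algebra and every dominant weight.
The base change between path monomials and the canonical basis is unitriangular for all concatenations of Lakshmibai-Seshadri paths.
We also prove R\"ohrich's two conjectures on the action of the Chevalley generators.
\end{abstract}

\maketitle

\section{Introduction}

In 1998 Littelmann \cite{L98} used the quantum Frobenius splitting to attach a \emph{path vector} $p_\pi$ to every Lakshmibai-Seshadri (LS) path $\pi$.
The path vectors of shape $\lambda$ form a basis of the dual of the integrable highest weight module $V(\lambda)$, and he conjectured that their transition matrix to the dual canonical basis is triangular.
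Several partial answers are known.
Raghavan and Sankaran \cite{RS} proved triangularity for standard monomials in type $A$.
In finite type, Caldero and Littelmann \cite{CL} showed that $p_\pi$ is a dual canonical basis element, up to a root of unity, if the directions of $\pi$ are initial segments of one reduced decomposition of $w_0$.
The strongest result so far is due to R\"ohrich \cite[Theorem 3.30]{Ro}, who obtained a unitriangular base change for standard Young tableaux in the classical types and in $G_2$.
His proof begins with the fundamental modules, where the bases in question agree, and proceeds by tensor products.
He also shows that this agreement fails in type $F_4$.

Let $\frakg$ be any symmetrizable Kac-Moody algebra and let $\lambda=\lambda_1+\dots+\lambda_\ell$ be a sum of dominant weights.
Let $\eta=\pi_{\lambda_1}*\dots*\pi_{\lambda_\ell}$ be the concatenation of the corresponding straight paths and let $B(\eta)$ be its path model.
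For $\ell=1$ this is the set of LS paths of shape $\lambda$, and for $\lambda_k=m_k\varpi_k$ it is the set of standard Young tableaux.
A path $\pi\in B(\eta)$ determines a canonical basis element $G_\pi\in V(\lambda)$ and, after a choice of reduced word, a \emph{path monomial} $F(\pi)$ in the divided powers $f_i^{(n)}$.
We write $\trianglerighteq$ for Littelmann's lexicographic Bruhat order on paths.
Our main result needs no hypothesis on $\frakg$, $\lambda$ or the $\lambda_k$.

\begin{itheorem}[Theorem \ref{thm:main}]\label{ithm:main}
For every $\pi\in B(\eta)$ and every choice of $F(\pi)$,
\[
F(\pi)u_\lambda\in G_\pi+\sum_{\pi'\triangleleft\pi}\bbZ[q,q^{-1}]\,G_{\pi'}.
\]
\end{itheorem}

\begin{icorollary}[Corollary \ref{cor:littelmann}]
Littelmann's conjecture holds: the transition matrix from the path vectors to the dual canonical basis is triangular for $\trianglerighteq$, with roots of unity on the diagonal.
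\end{icorollary}

R\"ohrich derives his theorem from two conjectures on the expansions of $f_i^{(n)}G_\pi$ and $e_iG_\pi$, which he verifies in the cases above.
Our proof of Theorem \ref{ithm:main} does not use them, but it leads to a proof of both.

\begin{itheorem}[Corollary \ref{cor:roehrich}]
Conjectures 3.8 and 3.14 of \cite{Ro} hold for all $\frakg$ and $\eta$ as above.
\end{itheorem}

After stretching by a suitable integer $m$, a path becomes a tensor product of extremal vectors, and triangularity becomes a direct computation.
The difficulty is to return from $V(m\lambda)$ to $V(\lambda)$.
Littelmann returns by the Frobenius splitting, which does not respect the canonical basis \cite{Ba}.
We return by Kashiwara's dilation $S_m$ of the crystal $B(\infty)$ \cite{K96}.
This is possible because of the following statement about monomials $f_\uli^{(\ula)}=f_{i_1}^{(a_1)}\cdots f_{i_r}^{(a_r)}$.

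\begin{itheorem}[Theorem \ref{thm:lex}]\label{ithm:lex}
Fix an arbitrary word $\uli$, and compare exponents $\ula\in\bbN^r$ lexicographically, reading the positions in an arbitrary fixed order.
Modulo the span of the smaller monomials, $f_\uli^{(\ula)}$ is either zero or a canonical basis element $G(\beta(\ula))$.
Moreover, $\beta(m\ula)=S_m\beta(\ula)$.
\end{itheorem}

For reduced words read from left to right or from right to left, Theorem \ref{ithm:lex} is close to the work of Fujita and Oya \cite{FO}.
They compute the two corresponding lowest term valuations on perfect bases with positivity properties, building on \cite{Kav,FN}.
We need the other orders because each path prescribes its own.
They are modelled on the valuations along chains of Schubert varieties of Chiriv\`i, Fang and Littelmann \cite{CFL}.
The inductive step adapts Kashiwara's argument for Demazure modules \cite{K93}, and the computation in the tensor power follows the idea of \cite{L98}.

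Section \ref{sec:prelim} fixes conventions and collects the known results that we use.
The new results are in Section \ref{sec:main}.
We first study subspaces spanned by canonical basis elements (Section \ref{sec:based}) and prove Theorem \ref{ithm:lex} (Section \ref{sec:lex}).
We then describe the monomials of a path (Section \ref{sec:unfold}), prove Littelmann's conjecture (Section \ref{sec:littelmann}), and finish with the Chevalley generators (Section \ref{sec:chevalley}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantized enveloping algebras}

Our conventions are those of \cite{K91} and \cite{Ro}.
The simple roots $\alpha_i$ ($i\in I$) are linearly independent, $h_i$ are the simple coroots, $P$ is the weight lattice, $W$ is the Weyl group, and $Q_+=\sum_i\bbN\alpha_i$ with $0\in\bbN$.
For $\mu,\nu\in P\otimes\bbR$ we write $\mu\succeq\nu$ if $\mu-\nu\in\sum_i\bbR_{\ge0}\alpha_i$.
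Let $U^+$ and $U^-$ be the $\bbQ(q)$-subalgebras of $U_q(\frakg)$ generated by the $e_i$ and by the $f_i$, and let $U_i^-$ be generated by $f_i$ alone.
The bar involution of $U^-$ fixes the $f_i$ and inverts $q$.
The linear antiautomorphism $*$ fixes the $f_i$.

The coproduct satisfies $\Delta(f_i)=f_i\otimes1+t_i\otimes f_i$.
Hence, for weight vectors $v_1,\dots,v_N$,
\begin{equation}\label{eq:coproduct}
f_i^{(c)}(v_1\otimes\dots\otimes v_N)=\sum_{c_1+\dots+c_N=c}q_i^{d}\,f_i^{(c_1)}v_1\otimes\dots\otimes f_i^{(c_N)}v_N,
\end{equation}
where $d=\sum_{k<l}c_l(\langle h_i,\wt v_k\rangle-c_k)$.
Kashiwara's skew-derivation $e_i'$ of $U^-$ satisfies
\begin{equation}\label{eq:leibniz}
e_i'(xy)=e_i'(x)y+q_i^{\langle h_i,\wt x\rangle}x\,e_i'(y),\qquad e_i'(f_j^{(n)})=\delta_{ij}q_i^{1-n}f_i^{(n-1)}.
\end{equation}
By \cite[\S3]{K91} we have $U^-=\bigoplus_nf_i^{(n)}\ker e_i'$, and the projection onto $\ker e_i'$ along $f_iU^-$ is
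\begin{equation}\label{eq:projection}
P_i=\sum_{n\ge0}(-1)^nq_i^{-n(n-1)/2}f_i^{(n)}(e_i')^n.
\end{equation}

\subsection{Canonical basis}

Let $\{G(b)\mid b\in B(\infty)\}$ be the canonical basis of $U^-$, and put $G(0)=0$.
We write $b_\infty$ for the highest element of $B(\infty)$ and $\te_i^{\max}b=\te_i^{\epsilon_i(b)}b$.
We use the following facts \cite{K91,K93,Lu}.
\begin{enumerate}
\item[(C1)] The $G(b)$ are bar-invariant and form a basis of the $\bbZ[q,q^{-1}]$-form of $U^-$.
The involution $*$ permutes them.
\item[(C2)] The $G(b)$ with $\epsilon_i(b)\ge n$ span $f_i^nU^-$.
If $\epsilon_i(b)=0$, then $f_i^{(n)}G(b)\in G(\tf_i^nb)+f_i^{n+1}U^-$.
\item[(C3)] Let $u_\lambda\in V(\lambda)$ be the highest weight vector.
There is a map $\pr_\lambda\colon B(\infty)\to B(\lambda)\sqcup\{0\}$, commuting with the $\tf_i$, such that $G(b)u_\lambda=G_\lambda(\pr_\lambda b)$.
Each element of $B(\lambda)$ has exactly one preimage.
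\end{enumerate}
A basis element \emph{occurs} in a vector if its coefficient is non-zero.

For $b\in B(\infty)$ with $n=\epsilon_i(b)$ put $E_i(b)=f_i^{(n)}P_iG(\te_i^nb)$.
This element is integral by \eqref{eq:projection}.
Since $E_i(b)=\tf_i^n(1-\tf_i\te_i)G(\te_i^nb)$, it lies in the crystal lattice and reduces to $b$ modulo $q$.
Together with (C2) this gives
\begin{equation}\label{eq:E}
E_i(b)\in G(b)+\sum_{\epsilon_i(b')>\epsilon_i(b)}q\bbZ[q]\,G(b').
\end{equation}

\subsubsection*{Demazure modules}
Let $\kappa$ be dominant.
We give $W\kappa\cong W/W_\kappa$ the Bruhat order, in which $\kappa$ is the least element.
For $\mu\in W\kappa$ let $u_\mu\in V(\kappa)$ be the canonical basis element of weight $\mu$, and put $V_\mu=U^+u_\mu$.
The following facts can be found in \cite[\S\S3--4]{K93} and \cite{Jo}.
\begin{enumerate}
\item[(D1)] If $a=\langle h_i,\mu\rangle\ge0$, then $f_i^{(a)}u_\mu=u_{s_i\mu}$ and $U_i^-V_\mu=U_i^-V_{s_i\mu}=V_{s_i\mu}$, and $\mu+c\alpha_i$ is not a weight of $V(\kappa)$ for $c>0$.
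\item[(D2)] The space $V_\mu$ is spanned by canonical basis elements.
\item[(D3)] For $\nu\in W\kappa$, the conditions $\nu\le\mu$, $u_\nu\in V_\mu$ and $u_\mu\in U^-u_\nu$ are equivalent.
\end{enumerate}

\subsubsection*{Tensor products}
For dominant weights $\kappa_k$ let
\[
\phi\colon V(\kappa_1+\dots+\kappa_N)\to V(\kappa_1)\otimes\dots\otimes V(\kappa_N)
\]
be the embedding that preserves highest weight vectors.
It preserves integral forms and crystal lattices and induces an embedding of crystals \cite{K91}.
Thus, if $b\mapsto b_1\otimes\dots\otimes b_N$, then
\begin{equation}\label{eq:modq}
\phi(G_{\kappa_1+\dots+\kappa_N}(b))\equiv G_{\kappa_1}(b_1)\otimes\dots\otimes G_{\kappa_N}(b_N)\pmod q.
\end{equation}
This means that the difference has coefficients in $q\bbZ[q]$ in the tensor product of the canonical bases.
The next lemma is well known, cf.\ \cite[27.3]{Lu}.

\begin{lemma}\label{lem:theta}
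For $N=2$, the difference of the two sides of \eqref{eq:modq} lies in $\bigoplus_{\nu\succ\wt b_1}V(\kappa_1)_\nu\otimes V(\kappa_2)$.
\end{lemma}
\begin{proof}
The left side is fixed by $v\otimes v'\mapsto\Theta(\bar v\otimes\bar v')$, where $\Theta\in1+\prod_{\xi\succ0}U^+_\xi\otimes U^-_{-\xi}$ is the quasi-$R$-matrix \cite[4.1.2]{Lu}.
Let $\nu$ be minimal such that it has a non-zero component in $V(\kappa_1)_\nu\otimes V(\kappa_2)$.
The coefficients of this component are bar-invariant and lie in $\bbZ[q]$, so they are constants.
By \eqref{eq:modq}, $\nu=\wt b_1$ and the component equals $G_{\kappa_1}(b_1)\otimes G_{\kappa_2}(b_2)$.
\end{proof}

\subsection{Dilation of crystals}

For $m\ge1$, Kashiwara \cite{K96} constructs an injection $S_m\colon B(\infty)\to B(\infty)$ with
\[
S_mb_\infty=b_\infty,\quad S_m\tf_i=\tf_i^mS_m,\quad \epsilon_i(S_mb)=m\epsilon_i(b),\quad \wt S_mb=m\wt b.
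\]
The first two properties determine it.
We put $S_m0=0$.

The map $S_m$ commutes with $*$.
To see this, let a star on $\te_i,\tf_i,\epsilon_i$ denote conjugation by $*$, and consider the strict embedding $B(\infty)\to B(\infty)\otimes B_i$ given by $b\mapsto\te_i^{*\max}b\otimes b_i(-\epsilon_i^*(b))$ \cite[Theorem 2.2.1]{K93}.
By the tensor product rule, the map $b'\otimes b_i(-n)\mapsto S_mb'\otimes b_i(-mn)$ intertwines $\tf_j$ with $\tf_j^m$, so it restricts to $S_m$.
It follows that $S_m\tf_i^*=(\tf_i^*)^mS_m$, and hence $*S_m*=S_m$.

\subsection{The path model}

We parametrize $\eta=\pi_{\lambda_1}*\dots*\pi_{\lambda_\ell}$ by $[0,\ell]$, so that its right derivative $\dot\eta$ equals $\lambda_k$ on $[k-1,k)$.
Let $\Pi(\eta)$ be the set of piecewise linear paths $\pi$ on $[0,\ell]$ with $\pi(0)=0$, with rational turning times, and with $\dot\pi(t)\in W\dot\eta(t)$ for all $t<\ell$.
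We write $H_i(t)=\langle h_i,\pi(t)\rangle$.
Littelmann's order is defined by
\[
\pi'\triangleleft\pi\iff\text{for some $t<\ell$, $\pi'=\pi$ on $[0,t]$ and $\dot\pi'(t)<\dot\pi(t)$}.
\]
The dilation of $\pi$ is $(S_m\pi)(t)=m\pi(t/m)$, defined on $[0,m\ell]$.
The path $S_m\eta$ is the concatenation of $m$ copies of each $\pi_{\lambda_k}$.

Let $B(\eta)\subseteq\Pi(\eta)$ be the set generated from $\eta$ by the root operators.
We use the following facts from \cite{L95,K96}.
\begin{enumerate}
\item[(P1)] There is a crystal isomorphism $B(\eta)\to B(\lambda)$, $\pi\mapsto b_\pi$.
Concatenation corresponds to the tensor product, and the straight path $\pi_\mu$, for $\mu\in W\kappa$, corresponds to $u_\mu$.
\item[(P2)] For $\pi\in B(\eta)$ the local minima of $H_i$ are integers.
If $\tf_i\pi\ne0$, it arises by applying $s_i$ to $\dot\pi$ on an interval $[t_0,t_1)$ on which $H_i$ increases strictly, and $H_i(t_0)$ is the global minimum.
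\item[(P3)] We have $S_m(\tf_i\pi)=\tf_i^m(S_m\pi)$, also when one side is $0$.
\end{enumerate}
Put $G_\pi=G_\lambda(b_\pi)$, and let $\pr_\eta\colon B(\infty)\to B(\eta)\sqcup\{0\}$ correspond to $\pr_\lambda$.
By (C3) and (P3),
\begin{equation}\label{eq:prS}
\pr_{S_m\eta}\circ S_m=S_m\circ\pr_\eta.
\end{equation}

\section{Base change for all path models}\label{sec:main}

\subsection{Based subspaces}\label{sec:based}

Call a subspace $M$ of $U^-$ or of $V(\lambda)$ \emph{based} if it is spanned by canonical basis elements, and let $B(M)$ index these elements.
A quotient $X=M_2/M_1$ of based subspaces has a bar involution and a basis indexed by $B(X)=B(M_2)\setminus B(M_1)$.
A linear map $\rho\colon X\to Y$ between such quotients is \emph{based} if it sends each basis element to a basis element or to zero, and distinct basis elements never have the same non-zero image.
We denote the induced map $B(X)\to B(Y)\sqcup\{0\}$ by $\rho$ as well.

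The first lemma is a version for $U^-$ of the argument in \cite[\S3]{K93}.

\begin{lemma}\label{lem:induce}
Let $M\subseteq U^-$ be based and stable under $e_i'$.
Then $U_i^-M$ is based, with
\[
B(U_i^-M)=\{b\in B(\infty)\mid\te_i^{\max}b\in B(M)\}.
\]
The $E_i(b)$ with $b$ in this set also form a basis of $U_i^-M$.
\end{lemma}
\begin{proof}
Write $\hat M=U_i^-M$, and let $\hat B$ be the set on the right.
The space $\hat M$ is stable under $f_i$, $e_i'$ and the bar involution.
By \eqref{eq:projection}, each $x\in\hat M$ satisfies $P_ix\in\hat M$ and $x\in P_ix+f_i\hat M$.
Since $P_i\hat M=P_iM$, induction on the weight gives $\hat M=\bigoplus_nf_i^{(n)}P_iM$.
By (C2), the $P_iG(b)$ with $b\in B(M)$ and $\epsilon_i(b)=0$ form a basis of $P_iM$.
So the $E_i(b)$ with $b\in\hat B$ form a basis of $\hat M$.

Adjoin to them the $G(b')$ with $b'\notin\hat B$.
By \eqref{eq:E} the resulting family differs from the canonical basis by a unitriangular matrix with off-diagonal entries in $q\bbZ[q]$.
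Hence for $b\in\hat B$ there is a unique $z$ in the span of the $G(b')$, $b'\notin\hat B$, with $G(b)+z\in\hat M$, and its coefficients lie in $q\bbZ[q]$.
Uniqueness gives $\bar z=z$, so $z=0$.
Thus $\hat M$ contains the $G(b)$ with $b\in\hat B$, and they span it by a dimension count in each weight.
\end{proof}

\begin{lemma}\label{lem:induce-map}
Let $X=M_2/M_1$ and $Y=M_2'/M_1'$, where all four subspaces of $U^-$ are based and stable under $e_i'$.
Put $\hat X=U_i^-M_2/U_i^-M_1$ and $\hat Y=U_i^-M_2'/U_i^-M_1'$.
Let $\rho\colon X\to Y$ be based.
Let $\hat\rho\colon\hat X\to\hat Y$ be a linear map that is compatible with $\rho$ under the natural maps and commutes with $f_i$, $e_i'$ and the bar involution.
Then $\hat\rho$ is based.
For $b\in B(X)$ with $\epsilon_i(b)=0$ we have
\[
\hat\rho(\tf_i^nb)=\begin{cases}\tf_i^n\rho(b),&\text{if $\rho(b)\ne0$ and $\epsilon_i(\rho(b))=0$},\\0,&\text{otherwise}.\end{cases}
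\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:induce}, the elements $c=\tf_i^nb$ exhaust $B(\hat X)$.
Let $c'\in B(\hat Y)\sqcup\{0\}$ be the asserted image of $c$, and put $E_i(0)=0$.
Since $\hat\rho$ commutes with $P_i$, we get $\hat\rho E_i(c)=f_i^{(n)}P_iG(\rho(b))=E_i(c')$.
In both $\hat X$ and $\hat Y$, the bases $E_i$ and $G$ differ by a unitriangular matrix with off-diagonal entries in $q\bbZ[q]$.
Therefore $\hat\rho G(c)-G(c')$ has coefficients in $q\bbZ[q]$.
It is bar-invariant, so it vanishes.
The formula shows that the non-zero images are distinct.
\end{proof}

Conjugating by $*$ gives \emph{mirror images} of both lemmas, in which $U_i^-$ multiplies from the right.

\subsection{Lexicographic orders on monomials}\label{sec:lex}

Let $\uli=(i_1,\dots,i_r)$ be any word, reduced or not.
An enumeration $(j_1,\dots,j_r)$ of the positions $1,\dots,r$ defines an order $\le_\lex$ on $\bbN^r$: compare the entries at $j_1$ first, then those at $j_2$, and so on.
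This is a well-order compatible with addition.
Let $M_{<\ula}$ be the span of the $f_\uli^{(\ulc)}$ with $\ulc<_\lex\ula$.

\begin{theorem}\label{thm:lex}
There is a map $\beta\colon\bbN^r\to B(\infty)\sqcup\{0\}$, whose non-zero values are pairwise distinct, with the following properties for all $\ula$ and all $m\ge1$.
\begin{enumerate}
\item[(i)] We have $f_\uli^{(\ula)}\in G(\beta(\ula))+M_{<\ula}$, and $M_{<\ula}$ is spanned by the $G(\beta(\ulc))$ with $\ulc<_\lex\ula$.
\item[(ii)] We have $\beta(m\ula)=S_m\beta(\ula)$.
\item[(iii)] If $b\in B(\infty)$ and $S_mb$ is a value of $\beta$, then so is $b$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the induction we prescribe only some of the exponents.
A \emph{datum} $D=(\uli,J,\uln)$ consists of a word of length $r$, a sequence $J=(j_1,\dots,j_s)$ of distinct positions, and $\uln\in\bbN^s$.
Let $M_\le(D)$ be the span of the $f_\uli^{(\ula)}$ for which $(a_{j_1},\dots,a_{j_s})$ is lexicographically at most $\uln$.
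Define $M_<(D)$ by the strict inequality.
Lowering an exponent preserves both conditions.
So by \eqref{eq:leibniz} both spaces are stable under all $e_i'$ and $*e_i'*$.
Put $X(D)=M_\le(D)/M_<(D)$ and $mD=(\uli,J,m\uln)$.

Let $D^L$ and $D^R$ arise from $D$ by deleting the first or the last letter, together with its prescribed exponent if it has one.
If $r\in J$ has prescribed exponent $n$, right multiplication by $f_{i_r}^{(n)}$ induces a surjection $\rho_D^R\colon X(D^R)\to X(D)$.
If $1\in J$, left multiplication similarly induces a surjection $\rho_D^L\colon X(D^L)\to X(D)$.
We claim:
\begin{enumerate}
\item[(a)] $M_\le(D)$ and $M_<(D)$ are based, and $B(D):=B(X(D))$ satisfies $S_mB(D)\subseteq B(mD)$;
\item[(b)] if $r\in J$, then $\rho^R_D$ is based and $\rho^R_{mD}S_m=S_m\rho^R_D$ on $B(D^R)$;
\item[(c)] if $1\in J$, then $\rho^L_D$ is based and $\rho^L_{mD}S_m=S_m\rho^L_D$ on $B(D^L)$.
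\end{enumerate}
Since $*$ commutes with $S_m$, the claim is invariant under reversing the word.
For $r\le1$ it follows from $f_i^{(n)}=G(\tf_i^nb_\infty)$.
Let $r\ge2$ and assume the claim for all shorter words.

\emph{Case 1: one end of the word is not in $J$.}
By symmetry we may assume $1\notin J$, so that (c) is void.
With $i=i_1$ we have $M_\le(D)=U_i^-M_\le(D^L)$ and $M_<(D)=U_i^-M_<(D^L)$.
By Lemma \ref{lem:induce} these spaces are based, and
\[
B(D)=\{b\mid\te_i^{\max}b\in B(D^L)\}.
\]
This gives (a), because $S_m$ commutes with $\te_i^{\max}$.

Suppose that $r\in J$ has prescribed exponent $n$.
The map $\rho_D^R$ commutes with the bar involution and with left multiplication by $f_i$.
For $x\in M_\le(D^R)$, formula \eqref{eq:leibniz} shows that $e_i'(xf_{i_r}^{(n)})-e_i'(x)f_{i_r}^{(n)}$ lies in $M_\le(D^R)f_{i_r}^{(n-1)}\subseteq M_<(D)$, where $f_{i_r}^{(-1)}=0$.
So $\rho_D^R$ commutes with $e_i'$ too.
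Lemma \ref{lem:induce-map} therefore applies with $\rho=\rho^R_{D^L}$ and $\hat\rho=\rho^R_D$.
Its explicit formula is compatible with $S_m$, which proves (b).

\emph{Case 2: both ends are in $J$.}
By symmetry we may assume that $r$ precedes $1$ in $J$.
Let $D_0$ arise from $D$ by discarding the entries of $J$ and $\uln$ that come after $r$.
Case 1 applies to $D_0$, so $\rho_0:=\rho^R_{D_0}$ is based.
We have
\[
M_<(D_0)\subseteq M_<(D)\subseteq M_\le(D)\subseteq M_\le(D_0),
\]
and likewise for $D_0^R$ and $D^R$.
Comparing the spanning monomials gives
\[
M_\le(D)/M_<(D_0)=\rho_0\bigl(M_\le(D^R)/M_<(D_0^R)\bigr),
\]
and the same equation holds with $M_<(D)$ and $M_<(D^R)$ as numerators.
The spaces belonging to $D^R$ are based by induction.
Hence $M_\le(D)$ and $M_<(D)$ are based.
Since the non-zero values of $\rho_0$ are distinct, $B(D)=\rho_0(B(D^R))\setminus\{0\}$, and $\rho_D^R$ is the based map obtained by restricting $\rho_0$ to $B(D^R)$.
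The same holds for $mD$, and (a) and (b) follow.

For (c), note that left and right multiplication commute:
\[
\rho^L_D\circ\rho^R_{D^L}=\rho^R_D\circ\rho^L_{D^R}.
\]
The three maps other than $\rho_D^L$ are based and commute with $S_m$.
As $\rho^R_{D^L}$ is surjective, every element of $B(D^L)$ is a value of it.
So $\rho_D^L$ is based and commutes with $S_m$.
This proves the claim.

Now let $J$ be the full enumeration and let $\uln$ list the entries of $\ula$.
Then $X(D)$ is spanned by the class of $f_\uli^{(\ula)}$, which is the image of $1$ under $r$ successive maps $\rho^R$.
Let $\beta(\ula)$ be the image of $b_\infty$ under these maps.
The sets $B(D)$ for different $\ula$ are disjoint, so the non-zero values are distinct.
Part (i) follows, its second half by induction along $\le_\lex$, and (b) gives (ii).
The non-zero values of $\beta$ index the basis of $U_{i_1}^-\cdots U_{i_r}^-$.
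By Lemma \ref{lem:induce} they are the $b$ with $\te_{i_r}^{\max}\cdots\te_{i_1}^{\max}b=b_\infty$.
This condition holds for $b$ if and only if it holds for $S_mb$, which gives (iii).
\end{proof}

\begin{example}
In type $A_2$ we have $f_1f_2f_1=f_1^{(2)}f_2+f_2f_1^{(2)}$, and both summands are canonical.
Take $\uli=(1,2,1)$.
If position $1$ is read before position $3$, then $G(\beta(1,1,1))=f_1^{(2)}f_2$ and $\beta(2,1,0)=0$.
Otherwise $G(\beta(1,1,1))=f_2f_1^{(2)}$ and $\beta(0,1,2)=0$.
\end{example}

\subsection{Monomials associated to paths}\label{sec:unfold}

For $\pi\in\Pi(\eta)$ and rational $x\in[0,\ell]$, let $s_i^x\pi\in\Pi(\eta)$ be the path with direction $s_i\dot\pi(t)$ for $t<x$ and $\dot\pi(t)$ for $t\ge x$.
An \emph{unfolding} of $\pi$ consists of a word $\uli=(i_1,\dots,i_r)$ and rational times $x_1,\dots,x_r$ such that the paths
\[
\pi^{(0)}=\pi,\qquad\pi^{(j)}=s_{i_j}^{x_j}\pi^{(j-1)}
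\]
satisfy two conditions: $\langle h_{i_j},\pi^{(j-1)}(t)\rangle$ is weakly decreasing on $[0,x_j]$ for each $j$, and $\pi^{(r)}=\eta$.
Its \emph{exponents} are $a_j=-\langle h_{i_j},\pi^{(j-1)}(x_j)\rangle$.
If they are integers, we call $F(\pi)=f_\uli^{(\ula)}$ a \emph{path monomial}.

The monomials of \cite{L98} and \cite[\S3.3]{Ro} come from particular unfoldings, in which each $x_j$ is as large as possible.
Indeed, by (P2), such a step is the highest non-vanishing power of the modified root operator $\check e_{i_j}$ of \cite{Ro}, and $a_j$ is the number called $\check\epsilon_{i_j}(\pi^{(j-1)})$ there.

A \emph{defining chain} for $\pi\in\Pi(\eta)$ is a step function $w\colon[0,\ell)\to W$, right-continuous with rational jump times, that is weakly decreasing in the Bruhat order and satisfies $\dot\pi(t)=w(t)\dot\eta(t)$.
The next lemma is essentially contained in \cite{L96,L98}.

\begin{lemma}\label{lem:chain}
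Every $\pi\in B(\eta)$ has a defining chain.
Suppose that $\pi\in\Pi(\eta)$ has a defining chain $w$.
\begin{enumerate}
\item[(i)] If $x$ is maximal such that $H_i$ is weakly decreasing on $[0,x]$, then $s_i^x\pi$ has a defining chain.
\item[(ii)] For each reduced word of $w(0)$, choosing all $x_j$ maximal gives an unfolding of $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the lifting property, the maps $v\mapsto\max\{v,s_iv\}$ and $v\mapsto\min\{v,s_iv\}$ preserve the Bruhat order.
The path $\eta$ has a defining chain.
Let $\pi\in B(\eta)$ have the defining chain $w$, and let $\tf_i\pi\ne0$.
Take $t_0,t_1$ as in (P2), and let $t'$ be minimal such that $H_i$ is constant on $[t',t_0]$.
Replace $w$ by $\max\{w,s_iw\}$ on $[t',t_1)$.
If $t'>0$, then $H_i$ decreases strictly just before $t'$, so $w=\max\{w,s_iw\}$ there.
Hence the new function is weakly decreasing, and it is a defining chain for $\tf_i\pi$.
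This proves the first assertion.

For (i), replace $w$ by $\min\{w,s_iw\}$ on $[0,x)$.
If $x<\ell$, then $\langle h_i,\dot\pi(x)\rangle>0$, so $w(x)=\min\{w(x),s_iw(x)\}$.
Again the new function is weakly decreasing.
If $s_iw(0)<w(0)$, then $x>0$ and the new chain starts with $s_iw(0)$.
So (ii) follows by induction on the length of $w(0)$.
\end{proof}

\subsection{Proof of Littelmann's conjecture}\label{sec:littelmann}

Fix an unfolding of $\pi\in\Pi(\eta)$ with exponents $\ula$.
Enumerate the positions so that $x_{j_1}\le\dots\le x_{j_r}$, and take $\le_\lex$, $M_{<\ula}$ and $\beta$ with respect to this enumeration.

Call $m\ge1$ \emph{adapted} to some paths and times if these times, and all turning times of the paths, lie in $\frac1m\bbZ$.
Let $m$ be adapted to $\pi$ and the $x_j$.
With $N=m\ell$ we then have
\[
S_m\eta=\pi_{\kappa_1}*\dots*\pi_{\kappa_N},\qquad S_m\pi=\pi_{\mu_1}*\dots*\pi_{\mu_N},\qquad\mu_k\in W\kappa_k.
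\]
Let $\phi\colon V(m\lambda)\to\bigotimes_kV(\kappa_k)$ be the embedding, and put $u(\pi)=u_{\mu_1}\otimes\dots\otimes u_{\mu_N}$.
Let $T$ be the span of all tensors
\[
u_{\mu_1}\otimes\dots\otimes u_{\mu_{k-1}}\otimes v_k\otimes\dots\otimes v_N\qquad(1\le k\le N),
\]
where the $v_l$ are canonical basis elements, $v_k\in V_{\mu_k}$ and $v_k\ne u_{\mu_k}$.

\begin{lemma}\label{lem:tensor}
We have $m\ula\in\bbN^r$, $\phi(M_{<m\ula}u_{m\lambda})\subseteq T$ and $\phi(f_\uli^{(m\ula)}u_{m\lambda})\in u(\pi)+T$.
\end{lemma}
\begin{proof}
Let $J_k=\{j\mid mx_j\ge k\}$ be the set of steps that reflect the $k$-th piece of the path.
For $j\in J_k$ put $a_j^k=\langle h_{i_j},\nu\rangle\in\bbN$, where $\nu$ is the direction of $\pi^{(j)}$ on that piece.
For $j\notin J_k$ put $a_j^k=0$.
Then $m\ula=\ula^1+\dots+\ula^N$.
We make two observations.
\begin{enumerate}
\item[(A)] Let $\ulc\in\bbN^r$ be supported on $J_k$.
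Then $f_\uli^{(\ulc)}u_{\kappa_k}\in V_{\mu_k}$.
This vector equals $u_{\mu_k}$ if $\ulc=\ula^k$, and otherwise its component of weight $\mu_k$ is zero.
\item[(B)] If $\ulc^1+\dots+\ulc^N\le_\lex m\ula$ and $\ulc^l=\ula^l$ for all $l<k$, then $\ulc^k$ is supported on $J_k$.
\end{enumerate}

For (A), apply the letters in $J_k$ one at a time, starting from the right.
Let $i=i_j$, let $\nu$ be as above, and put $a=\langle h_i,\nu\rangle$.
For a weight vector $v\in V_\nu$ we have $f_i^{(c)}v\in V_{s_i\nu}$ by (D1).
If this vector is non-zero of weight $s_i\nu$, then $v$ has weight $\nu+(c-a)\alpha_i$.
All weights of $V_\nu$ are $\succeq\nu$, so $c\ge a$, and (D1) gives $c\le a$.
Thus $c=a$ and $v$ has weight $\nu$.
Since $f_i^{(a)}u_\nu=u_{s_i\nu}$, (A) follows by induction.

For (B), the hypothesis gives $\ulc^k\le_\lex\ula^k+\dots+\ula^N$.
The right side is supported on $J_k$, because $J_k\supseteq J_{k+1}\supseteq\cdots$.
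The positions outside $J_k$ come first in the enumeration, so $\ulc^k$ vanishes on them.

Now let $\ulc\le_\lex m\ula$.
By \eqref{eq:coproduct}, the vector $\phi(f_\uli^{(\ulc)}u_{m\lambda})$ is a sum of powers of $q$ times the tensors
\begin{equation}\label{eq:summand}
f_\uli^{(\ulc^1)}u_{\kappa_1}\otimes\dots\otimes f_\uli^{(\ulc^N)}u_{\kappa_N},\qquad\ulc^1+\dots+\ulc^N=\ulc.
\end{equation}
If there is a first $k$ with $\ulc^k\ne\ula^k$, then \eqref{eq:summand} lies in $T$ by (B), (A) and (D2).
Otherwise $\ulc=m\ula$ and \eqref{eq:summand} equals $u(\pi)$.
In that case the $j$-th letter acts with $c_k=\langle h_{i_j},\wt v_k\rangle$ for $k\le mx_j$ and with $c_k=0$ for $k>mx_j$, in the notation of \eqref{eq:coproduct}.
So $d=0$ at each step, and the coefficient of $u(\pi)$ is $1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\pi\in\Pi(\eta)$ have an unfolding with exponents $\ula$.
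Then $\pi\in B(\eta)$ if and only if $\ula\in\bbN^r$.
In this case $\pi=\pr_\eta\beta(\ula)$, and $M_{<\ula}u_\lambda$ is spanned by elements $G_{\pi'}$ with $\pi'\triangleleft\pi$.
In particular,
\[
F(\pi)u_\lambda\in G_\pi+\sum_{\pi'\triangleleft\pi}\bbZ[q,q^{-1}]\,G_{\pi'}.
\]
\end{theorem}
\begin{proof}
Let $m$ be adapted to $\pi$ and the $x_j$.
By Theorem \ref{thm:lex}(i) and Lemma \ref{lem:tensor},
\[
\phi\bigl(G(\beta(m\ula))u_{m\lambda}\bigr)\in u(\pi)+T.
\]
So $u(\pi)$ occurs with coefficient $1$, and \eqref{eq:modq} and (P1) give
\begin{equation}\label{eq:dilated}
\pr_{S_m\eta}\beta(m\ula)=S_m\pi.
\end{equation}
If $\ula\in\bbN^r$, the left side is $S_m\pr_\eta\beta(\ula)$ by Theorem \ref{thm:lex}(ii) and \eqref{eq:prS}.
Hence $\pi=\pr_\eta\beta(\ula)\in B(\eta)$.
Conversely, let $\pi=\pr_\eta b$.
Then \eqref{eq:prS}, \eqref{eq:dilated} and (C3) give $S_mb=\beta(m\ula)$.
By Theorem \ref{thm:lex}(iii), $b=\beta(\ulc)$ for some $\ulc\in\bbN^r$.
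Then $\beta(m\ulc)=\beta(m\ula)\ne0$, so $\ula=\ulc$.

The space $M_{<\ula}u_\lambda$ is spanned by the $G_{\pi'}$ with $\pi'=\pr_\eta\beta(\ulc)\ne0$ and $\ulc<_\lex\ula$.
Fix such a $\pi'$, and choose $m$ adapted to $\pi'$ as well.
Write $S_m\pi'=\pi_{\mu_1'}*\dots*\pi_{\mu_N'}$.
Since $m\ulc<_\lex m\ula$, Theorem \ref{thm:lex} and \eqref{eq:prS} give
\[
G_{S_m\pi'}=G(\beta(m\ulc))u_{m\lambda}\in M_{<m\ula}u_{m\lambda}.
\]
So $\phi(G_{S_m\pi'})\in T$ by Lemma \ref{lem:tensor}.
By \eqref{eq:modq} the tensor $u(\pi')$ occurs in this vector, so it is one of the basis tensors spanning $T$.
Thus, for some $k$, we have $\mu_l'=\mu_l$ for $l<k$, while $\mu_k'\ne\mu_k$ and $u_{\mu_k'}\in V_{\mu_k}$.
By (D3), $\mu_k'<\mu_k$, which says that $\pi'\triangleleft\pi$.

The last assertion follows from Theorem \ref{thm:lex}(i), (C1) and (C3).
\end{proof}

By Lemma \ref{lem:chain}, every $\pi\in B(\eta)$ has a path monomial.
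So Theorem \ref{thm:main} gives a unitriangular base change over $\bbZ[q,q^{-1}]$ for any choice of these monomials and any linearization of $\trianglerighteq$.

Now take $\eta=\pi_\lambda$ and specialize to $q=1$.
Let $R\subseteq\mathbb C$ be the ring generated by the roots of unity, and let $\{G_\pi^\vee\}$ be the basis dual to $\{G_\pi\}$.
Littelmann \cite{L98} shows that the path vectors are defined over $R$ and pair with his monomials as follows: $\zeta_\pi:=p_\pi(F(\pi)u_\lambda)$ is a root of unity, and $p_\pi(F(\pi')u_\lambda)=0$ unless $\pi'\trianglerighteq\pi$.

\begin{corollary}\label{cor:littelmann}
For every symmetrizable Kac-Moody algebra, every dominant weight $\lambda$ and every LS path $\pi$ of shape $\lambda$,
\[
p_\pi\in\zeta_\pi G_\pi^\vee+\sum_{\pi'\triangleright\pi}R\,G_{\pi'}^\vee.
\]
\end{corollary}
\begin{proof}
Inverting the base change of Theorem \ref{thm:main} at $q=1$ gives
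\[
G_{\pi'}\in F(\pi')u_\lambda+\sum_{\pi''\triangleleft\pi'}\bbZ\,F(\pi'')u_\lambda.
\]
Hence $p_\pi(G_{\pi'})$ lies in $R$, vanishes unless $\pi'\trianglerighteq\pi$, and equals $\zeta_\pi$ for $\pi'=\pi$.
\end{proof}

\subsection{Action of the Chevalley generators}\label{sec:chevalley}

We return to generic $q$ and arbitrary $\eta$.
First we determine the leading term of $f_i^{(n)}G_\pi$.

\begin{theorem}\label{thm:leading}
Let $\pi\in B(\eta)$, let $x$ be maximal such that $H_i$ is weakly decreasing on $[0,x]$, and put $a=-H_i(x)$.
Let $n\in\bbN$ and let $y\ge x$ be rational.
Suppose that $H_i$ is weakly increasing on $[x,y]$ and $H_i(y)=H_i(x)+n$.
Then $\pi^+:=s_i^ys_i^x\pi$ lies in $B(\eta)$, and
\[
f_i^{(n)}G_\pi\in\qbinom{a+n}{n}_iG_{\pi^+}+\sum_{\pi'\triangleleft\pi^+}\bbZ[q,q^{-1}]\,G_{\pi'}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:chain}, the path $s_i^x\pi=s_i^y\pi^+$ has an unfolding, with exponents $\ula^\circ$ say.
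Placing the step $s_i^x$ in front gives an unfolding of $\pi$ with exponents $\ula=(a,\ula^\circ)$.
Placing $s_i^y$ in front gives an unfolding of $\pi^+$, along the same word $\uli$, with exponents $\ula^+=(a+n,\ula^\circ)$.
By Theorem \ref{thm:main}, $\ula$ is integral, and hence $\pi^+\in B(\eta)$.

Take $\le_\lex$ and $\beta$ with respect to the unfolding of $\pi^+$.
We claim that $\pr_\eta\beta(\ula)=\pi$ for this order too.
Let $m$ be adapted to both unfoldings.
Let $\mu_k$, $J_k$ and $\ula^k$ belong to $\pi$, as in Lemma \ref{lem:tensor}, and let $J_k^+\supseteq J_k$ be the corresponding sets for $\pi^+$.
Observation (B) holds for the present order with $J_k^+$ in place of $J_k$, by the same argument.

Moreover, $\ula^k$ is the only $\ulc$ supported on $J_k^+$ for which $f_\uli^{(\ulc)}u_{\kappa_k}$ is non-zero of weight $\mu_k$.
This is (A) if $J_k^+=J_k$.
Otherwise $mx<k\le my$ and $J_k^+=J_k\cup\{1\}$.
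Then $\langle h_i,\mu_k\rangle\ge0$, so (D1) forces $c_1=0$, and (A) applies again.

By induction on $k$ it follows that, for $\ulc\le_\lex m\ula$, the tensor $u(\pi)$ occurs in \eqref{eq:summand} only if $\ulc^k=\ula^k$ for all $k$.
So the coefficient of $u(\pi)$ vanishes on $\phi(M_{<m\ula}u_{m\lambda})$.
On $\phi(f_\uli^{(m\ula)}u_{m\lambda})$ it equals $1$ by Lemma \ref{lem:tensor}.
We obtain \eqref{eq:dilated}, and then the claim, as in the proof of Theorem \ref{thm:main}.

Thus $G_\pi\in f_\uli^{(\ula)}u_\lambda+M_{<\ula}u_\lambda$.
We have
\[
f_i^{(n)}f_\uli^{(\ula)}=\qbinom{a+n}{n}_if_\uli^{(\ula^+)}\quad\text{and}\quad f_i^{(n)}M_{<\ula}\subseteq M_{<\ula^+}.
\]
Now apply Theorem \ref{thm:main} to $\pi^+$.
The coefficients are Laurent polynomials because $f_i^{(n)}$ preserves the integral form.
\end{proof}

To control the remaining terms we use a second family of based subspaces.
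For $\gamma\in P\otimes\bbQ$ let $U^-_{\preceq\gamma}$ be the sum of the weight spaces $U^-_{-\xi}$ with $\xi\in Q_+$ and $\xi\preceq\gamma$.
For $w\in W$ put
\[
V_\lambda(\gamma,w)=U^-_{\preceq\gamma}V_{w\lambda}\subseteq V(\lambda).
\]
This space is stable under $U^+$, by the commutation relations between the $e_i$ and the $f_j$.

\begin{lemma}\label{lem:Vgamma}
The space $V_\lambda(\gamma,w)$ is based.
It contains $G_\pi$ if and only if $V_{m\lambda}(m\gamma,w)$ contains $G_{S_m\pi}$.
\end{lemma}
\begin{proof}
Let $(i_1,\dots,i_r)$ be a reduced word of $w$, and put $M=U^-_{\preceq\gamma}U_{i_1}^-\cdots U_{i_r}^-$.
By (D1), $V_\lambda(\gamma,w)=Mu_\lambda$.
Each partial product is stable under all $*e_i'*$.
So the mirror image of Lemma \ref{lem:induce} shows that $M$ is based, and that $b\in B(M)$ if and only if
\[
-\wt\bigl(\te_{i_1}^{*\max}\cdots\te_{i_r}^{*\max}b\bigr)\preceq\gamma.
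\]
This condition is unchanged when $(b,\gamma)$ is replaced by $(S_mb,m\gamma)$.
Conclude by (C3) and \eqref{eq:prS}.
\end{proof}

\begin{lemma}\label{lem:member}
Let $w$ be a defining chain for $\pi\in B(\eta)$, let $t<\ell$ be rational, and put $\gamma=w(t)\eta(t)-\pi(t)$.
Then $G_\pi\in V_\lambda(\gamma,w(t))$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Vgamma} we may dilate.
So assume that $\eta=\pi_{\kappa_1}*\dots*\pi_{\kappa_N}$, that $w$ is a constant $w_k$ on each interval $[k-1,k)$, and that $t=l-1$ is an integer.
Let $\theta_k$ be the path whose defining chain has the successive values $w_k,\dots,w_k,w_{k+1},\dots,w_N$.
In particular $\theta_1=\pi$.
Lemma \ref{lem:chain} gives an unfolding of $\theta_k$ along a reduced word of $w_k$.
Its times are integers, hence so are its exponents.
By Theorem \ref{thm:main} we get $\theta_k\in B(\eta)$ and $G_{\theta_k}\in V_{w_k\lambda}$.

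Let $k<l$ and $\Lambda_k=\kappa_1+\dots+\kappa_k$.
By (D3) there is a weight vector $y_k\in U^-$ with $y_ku_{w_{k+1}\Lambda_k}=u_{w_k\Lambda_k}$.
We claim that $G_{\theta_k}$ occurs in $y_kG_{\theta_{k+1}}$.
Consider $\phi\colon V(\lambda)\to V(\Lambda_k)\otimes V(\lambda-\Lambda_k)$.
The paths $\theta_k$ and $\theta_{k+1}$ have the same last $N-k$ pieces.
So, modulo $q$, the map $\phi$ sends $G_{\theta_k}$ to $u_{w_k\Lambda_k}\otimes v$ and $G_{\theta_{k+1}}$ to $u_{w_{k+1}\Lambda_k}\otimes v$, with the same canonical basis element $v$.
Lemma \ref{lem:theta} and \eqref{eq:coproduct} give
\[
\phi(y_kG_{\theta_{k+1}})\in u_{w_k\Lambda_k}\otimes v+\bigoplus_{\nu\succ w_k\Lambda_k}V(\Lambda_k)_\nu\otimes V(\lambda-\Lambda_k).
\]
Among the basis elements occurring in $y_kG_{\theta_{k+1}}$, choose one whose image $b_1\otimes b_2$ has $\wt b_1$ minimal.
By Lemma \ref{lem:theta}, the corresponding tensor occurs on the left side.
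Hence $\wt b_1\succeq w_k\Lambda_k$ for this element, and so for all of them.
Comparing the components with first factor of weight $w_k\Lambda_k$ proves the claim.

The spaces $V_\lambda(\gamma',w_l)$ are based.
Starting from $G_{\theta_l}\in V_\lambda(0,w_l)$ and applying $y_{l-1},\dots,y_1$ in turn, we therefore obtain $G_\pi\in V_\lambda(\gamma',w_l)$ with
\[
\gamma'=\sum_{k<l}(w_{k+1}\Lambda_k-w_k\Lambda_k)=\sum_{k<l}(w_l\kappa_k-w_k\kappa_k)=\gamma.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:support}
Let $\pi,\pi'\in B(\eta)$ and $\xi\in Q_+$.
Suppose that $G_{\pi'}$ occurs in $yG_\pi$ for some $y\in U^-_{-\xi}U^+$, and put $\delta(t)=\pi'(t)-\pi(t)+\xi$.
Then $\delta(t)\succeq0$ for all $t$.
For rational $t<\ell$ and $j\in I$, moreover:
\begin{enumerate}
\item[(i)] if $\delta(t)=0$, then $\dot\pi'(t)\le\dot\pi(t)$;
\item[(ii)] if $\delta(t)\in\bbR\alpha_j$, then $\dot\pi'(t)\le\max\{\dot\pi(t),s_j\dot\pi(t)\}$.
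\end{enumerate}
\end{theorem}
\begin{proof}
By continuity it suffices to consider rational $t<\ell$.
Let $w\in W$ be the value at $t$ of a defining chain for $\pi$, and put $\gamma=w\eta(t)-\pi(t)$.
By Lemmas \ref{lem:member} and \ref{lem:Vgamma}, $G_{\pi'}\in V_\lambda(\gamma+\xi,w)$.
Let $m$ be adapted to $\pi'$ and $t$, put $l=mt+1$, and write $S_m\pi'=\pi_{\mu_1'}*\dots*\pi_{\mu_N'}$.
Then $G_{S_m\pi'}\in V_{m\lambda}(m(\gamma+\xi),w)$.
By \eqref{eq:coproduct} and (D1), the map $\phi$ sends this space into the sum of the spaces
\[
U^-_{-\gamma_1}V_{w\kappa_1}\otimes\dots\otimes U^-_{-\gamma_N}V_{w\kappa_N},\qquad\gamma_k\in Q_+,\quad\gamma_1+\dots+\gamma_N\preceq m(\gamma+\xi).
\]
The tensor $u(\pi')$ occurs in $\phi(G_{S_m\pi'})$, and extremal weight spaces are one-dimensional.
So for one such choice of the $\gamma_k$ we have $u_{\mu_k'}\in U^-_{-\gamma_k}V_{w\kappa_k}$ for all $k$.
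In particular $\mu_k'\succeq w\kappa_k-\gamma_k$.
Summing over $k<l$ gives
\[
m\delta(t)=m\pi'(t)-mw\eta(t)+m(\gamma+\xi)\succeq m(\gamma+\xi)-\sum_{k<l}\gamma_k\succeq\gamma_l\succeq0.
\]
Note that $\mu_l'=\dot\pi'(t)$ and $w\kappa_l=\dot\pi(t)$.
If $\delta(t)=0$, then $\gamma_l=0$, so $u_{\mu_l'}\in V_{w\kappa_l}$.
If $\delta(t)\in\bbR\alpha_j$, then $\gamma_l\in\bbN\alpha_j$, so $u_{\mu_l'}\in U_j^-V_{w\kappa_l}$.
Both assertions now follow from (D1) and (D3).
\end{proof}

We can now state R\"ohrich's conjectures in our notation and deduce them.
For two paths $\pi,\pi'$ let $z_j$ be the largest time such that $\pi'-\pi$ takes values in $\bbR\alpha_j$ on $[0,z_j]$.
In the situation of Theorem \ref{thm:leading}, (P2) shows that $\pi^+$ and $a$ are the path $\check f_i^n\pi$ and the number $\check\epsilon_i(\pi)$ of \cite{Ro}.

\begin{corollary}\label{cor:roehrich}
Conjectures 3.8 and 3.14 of \cite{Ro} hold.
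That is, for $\pi\in B(\eta)$, the coefficients of $f_i^{(n)}G_\pi$ and $e_iG_\pi$ lie in $\bbZ[q,q^{-1}]$ and satisfy the following.
\begin{enumerate}
\item[(i)] Let $G_{\pi'}$ occur in $f_i^{(n)}G_\pi$.
Then $\pi'(t)\succeq\pi(t)-n\alpha_i$ for all $t$.
If $z=z_i<\ell$, then $\dot\pi'(z)<\max\{\dot\pi(z),s_i\dot\pi(z)\}$.
If in addition $\pi'(z)=\pi(z)-n\alpha_i$, then $\dot\pi'(z)<\dot\pi(z)$.
\item[(ii)] If $H_i$ rises monotonically by at least $n$ after its maximal initial interval of weak decrease, then $\check f_i^n\pi\ne0$, and $G_{\check f_i^n\pi}$ has coefficient $\qbinom{\check\epsilon_i(\pi)+n}{n}_i$ in $f_i^{(n)}G_\pi$.
\item[(iii)] Let $G_{\pi'}$ occur in $e_iG_\pi$.
Then $\pi'\triangleleft\pi$, and $\pi'(t)\succeq\pi(t)$ for all $t$.
If $j\in I$ and $z=z_j<\ell$, then $\dot\pi'(z)<\max\{\dot\pi(z),s_j\dot\pi(z)\}$.
If in addition $\pi'(z)=\pi(z)$, then $\dot\pi'(z)<\dot\pi(z)$.
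\end{enumerate}
\end{corollary}
\begin{proof}
The operators $f_i^{(n)}$ and $e_i$ preserve the integral form.
Part (ii) is Theorem \ref{thm:leading}.
For (i) and (iii), apply Theorem \ref{thm:support} with $\xi=n\alpha_i$ and with $\xi=0$, respectively.
The time $z_j$ is rational, because it is $0$ or a turning time of one of the two paths.
The Bruhat inequalities are strict, because $\dot\pi'(z_j)-\dot\pi(z_j)\notin\bbR\alpha_j$ by the maximality of $z_j$.
Finally, in (iii) the paths have different weights.
Theorem \ref{thm:support}(i), applied at the last time up to which they agree, gives $\pi'\triangleleft\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} P. Baumann, \emph{The canonical basis and the quantum Frobenius morphism}, preprint, \url{https://irma.math.unistra.fr/~baumann/canfrob.pdf}.

\bibitem{CL} P. Caldero and P. Littelmann, \emph{Adapted algebras and standard monomials}, arXiv:math/0201026.

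\bibitem{CFL} R. Chiriv\`i, X. Fang and P. Littelmann, \emph{Seshadri stratifications and Schubert varieties: a geometric construction of a standard monomial theory}, arXiv:2207.08904.

\bibitem{FN} N. Fujita and S. Naito, \emph{Newton-Okounkov convex bodies of Schubert varieties and polyhedral realizations of crystal bases}, arXiv:1603.01346.

\bibitem{FO} N. Fujita and H. Oya, \emph{A comparison of Newton-Okounkov polytopes of Schubert varieties}, arXiv:1610.08783.

\bibitem{Jo} A. Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem{K91} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{K93} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem{K96} M. Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. \textbf{194} (1996), 177--186.

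\bibitem{Kav} K. Kaveh, \emph{Crystal bases and Newton-Okounkov bodies}, arXiv:1101.1687.

\bibitem{L95} P. Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. \textbf{142} (1995), 499--525.

\bibitem{L96} P. Littelmann, \emph{A plactic algebra for semisimple Lie algebras}, Adv. Math. \textbf{124} (1996), 312--331.

\bibitem{L98} P. Littelmann, \emph{Contracting modules and standard monomial theory for symmetrizable Kac-Moody algebras}, J. Amer. Math. Soc. \textbf{11} (1998), 551--567.

\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{RS} K. N. Raghavan and P. Sankaran, \emph{Dual standard monomial theoretic basis and canonical basis for type $A$}, arXiv:math/0201036.

\bibitem{Ro} F. R\"ohrich, \emph{Base change between canonical basis and path basis}, arXiv:2611.05183.

\end{thebibliography}

\end{document}
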